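# Embedded trees with large increments, algebraic series, and solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an embedded tree, each vertex carries an integer label, and the label of a child differs from that of its parent by an element of a fixed finite set $S$. For a few families with $S\subseteq\{-1,0,1\}$, the series counting these trees by the number of vertices having prescribed labels are known to be algebraic. We prove that the same holds for naturally embedded $d$-ary trees, for every $d$, and for plane trees whenever $S$ is an arithmetic progression centred at $0$. When $S=\{-k,\dots,k\}$, we count trees with non-negative labels by explicit determinants. We also prove that algebraicity is rare for plane trees: it holds for at most $e^{O(\sqrt k)}$ of the $2^k$ symmetric sets with largest element $k$.

## 1. Introduction

A plane tree is *well labelled* if its vertices carry non-negative integers that change by at most $1$ along each edge. Let $T_j$ count such trees by edges, the root being labelled $j$. Splitting at the root gives
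$$T_j=\frac1{1-t(T_{j-1}+T_j+T_{j+1})}\quad(j\ge0),\qquad T_{-1}=0 .$$
This system is infinite and non-linear, yet its solution is algebraic [4]:
$$T_j=T\,\frac{(1-x^{j+1})(1-x^{j+4})}{(1-x^{j+2})(1-x^{j+3})},\tag{1}$$
where the series $T$ and $x$ satisfy $T=1+3tT^2$ and $tT^2(x^{-1}+1+x)=1$.

We study what happens when labels may change by more than $1$. Let $S\subset\mathbb Z$ be finite, with $\min S=-a<0<b=\max S$. We consider two kinds of families.

- In a *plane tree*, a vertex labelled $j$ has any sequence of children, with labels in $j+S$. An edge with increment $s$ has a weight $w_s>0$, equal to $1$ unless otherwise stated.
- In a *$d$-ary tree*, where $d=|S|$, a vertex labelled $j$ has at most one child labelled $j+s$, for each $s\in S$. The embedding is *natural* if $S$ is an arithmetic progression centred at $0$.

Let $F_j$ count the trees with root label $j$, with a weight $t$ per edge and $u_i$ per vertex labelled $i$. Then
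$$F_j=u_j\,\Phi\big((F_{j+s})_{s\in S}\big),\qquad \Phi(z)=\frac1{1-t\sum_s w_sz_s}\quad\text{or}\quad \Phi(z)=\prod_s(1+tz_s),\tag{2}$$
for plane and $d$-ary trees respectively. We call the family *algebraic* if $F_0$ is an algebraic series whenever finitely many $u_i$ are indeterminates and the others equal $1$. By translation, all the $F_j$ are then algebraic. So is the series of trees with non-negative labels, obtained by setting $u_{-1}=\dots=u_{-a}=0$.

### 1.1. Earlier work

Well labelled trees were introduced by Cori and Vauquelin to encode planar maps [6]. Formula (1) is due to Bouttier, Di Francesco and Guitter [4]. They also treated $S=\{\pm1\}$, and found determinants of soliton type for other recurrences, which come from maps with larger degrees.

Bousquet-Mélou [3] counted vertices at a given label in these two families and in binary trees. Again the series are algebraic, which raised the question of which other families behave in this way. Kuba settled the ternary case [11]. For $d$-ary trees he found a one-parameter solution of the recurrence [12], but one parameter cannot meet the boundary conditions when $d\ge4$. To our knowledge, the question was open for all $d\ge4$, and for plane trees with larger increments in both directions.

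Our tools come from discrete integrable systems. The recurrence for plane trees turns out to be a reduction of the lattice Korteweg–de Vries equation [13], and our solutions are built from Hirota's soliton solutions [10]. We prove the classical identity we need from scratch. The negative results borrow two ideas: the anti-integrable limit [1], and the counting of zeros and poles used in the theory of singularity confinement [8, 9].

### 1.2. Contents

***A solution with $k$ parameters.*** Section 2 reduces the problem to a recurrence on a half-line. When $S$ is a centred progression with largest element $k$, Section 3 constructs a solution that depends rationally on $k$ parameters. The same determinant serves for plane and $d$-ary trees.

***Algebraicity.*** In Section 4 we deduce that naturally embedded $d$-ary trees form an algebraic family for every $d\ge2$. So do plane trees whose increments form a centred progression (Theorem 5).

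***Exact enumeration.*** Section 5 extends (1) to $S=\{-k,\dots,k\}$ (Theorem 6). For instance, plane trees with non-negative labels and root label $0$ are counted by
$$T(1-tT^2)^k,\qquad\text{where } T=1+(2k+1)tT^2 .$$

***Transcendence.*** Section 6 gives a strong necessary condition for a family of plane trees to be algebraic (Theorem 8). It gives a complete classification when the smallest increment is $-1$ (Theorem 10). The cases that remain undecided are described in Section 7.

### 1.3. Notation

We write $W(x)=\sum_{s\in S}w_sx^s$. For a ring $A$, we denote by $A[[t]]$ the ring of power series in $t$ with coefficients in $A$. A series of $\mathbb R[v_1,\dots,v_n][[t]]$ is *algebraic* if it is algebraic over $\mathbb R(t,v_1,\dots,v_n)$. This property survives the specialization of $v_i$ to a constant $c$: first divide the equation by the largest possible power of $v_i-c$. Finally, $o(1)$ denotes a series of positive valuation in $t$.

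## 2. Reduction to a half-line

Away from the marked labels, (2) becomes
$$X_j=\Phi\big((X_{j+s})_{s\in S}\big).\tag{3}$$

**Lemma 1.** *There are unique series $H_j(t;v)\in\mathbb R[v_1,\dots,v_a][[t]]$, for $j\ge-a$, that satisfy (3) for $j\ge0$, with $H_{-i}=v_i$ for $1\le i\le a$. Moreover, let $A$ be a commutative $\mathbb R$-algebra and $k\ge1$. If a sequence $(X_j)_{j\ge-a}$ in $A[[t^{1/k}]]$ satisfies (3) for $j\ge0$, then $X_j=H_j(t;X_{-1},\dots,X_{-a})$.*

**Proof.** We have $\Phi\in1+t\,\mathbb R[z][[t]]$. Hence, given the boundary values, (3) determines the coefficients of all the $X_j$ by induction on the exponent of $t$. ∎

**Lemma 2.** *If the family is algebraic, then $H_0$ is algebraic. Conversely, if $W(x)=W(1/x)$ and all the $H_j$ are algebraic, then the family is algebraic.*

**Proof.** Note that $F_j\equiv u_j \bmod t$. Hence substituting, for the $v_i$, series $F_j$ attached to distinct marked labels is injective on $\mathbb R[v][[t]]$.

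For the first claim, mark the labels $-1,\dots,-a$ only. Then $F_0=H_0(t;F_{-1},\dots,F_{-a})$. The $a+1$ series $F_0,\dots,F_{-a}$ are algebraic over a field of transcendence degree $a$ over $\mathbb R(t)$, so they satisfy a non-trivial polynomial relation over $\mathbb R[t]$. By injectivity, $H_0,v_1,\dots,v_a$ satisfy it too.

For the converse, mark the labels in $[-m,m]$, with $m\ge a$. For $j>m$ we have $F_j=H_{j-m-1}(t;F_m,\dots,F_{m-a+1})$, and symmetrically for $j<-m$. So every $F_j$ is algebraic over $L=\mathbb R(t,F_{-m},\dots,F_m)$. By (2), so are the $2m+1$ indeterminates $u_j$. Since $L$ has transcendence degree at most $2m+1$ over $\mathbb R(t)$, its elements are algebraic over $\mathbb R(t,u)$. ∎

## 3. A solution with $k$ parameters

In Sections 3 to 5, $S$ is a centred arithmetic progression with $d\ge2$ terms, and $w_s=1$. After dividing $S$ by its gcd, we may assume that
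$$S=\{-k,-k+\delta,\dots,k\},$$
where either $\delta=1$, or $\delta=2$ and $k$ is odd. Put $\ell=k+\delta$. Then $\gcd(k,\ell)=1$.

### 3.1. A determinant identity

Let $p_1,\dots,p_k$ be elements of a field. For $\xi=(\xi_1,\dots,\xi_k)$, define the linear forms $\phi_i(g)=g(p_i)-\xi_i\,g(-p_i)$ on polynomials $g(z)$, and set
$$\tau(\xi)=\det\big(\phi_i(z^{l-1})\big)_{1\le i,l\le k}.$$
If $\tau(\xi)\ne0$, the polynomials of degree at most $k$ cancelled by all the $\phi_i$ are the multiples of a single monic polynomial
$$\psi_\xi(z)=z^k+\omega(\xi)z^{k-1}+\cdots .$$
For $c\notin\{\pm p_i\}$, let $\xi^c$ have coordinates $\xi_i\,(c+p_i)/(c-p_i)$. Write $\xi^{cc'}=(\xi^c)^{c'}$.

**Lemma 3.** *If $\tau(\xi)$, $\tau(\xi^c)$ and $\tau(\xi^{c'})$ are non-zero, then*
$$\omega(\xi^c)-\omega(\xi^{c'})+c'-c=(c'-c)\,\frac{\tau(\xi)\,\tau(\xi^{cc'})}{\tau(\xi^c)\,\tau(\xi^{c'})}.\tag{4}$$

**Proof.** The product $\tau(\xi)\psi_\xi(c)$ is the determinant whose rows are $(\phi_i(z^l))_{0\le l\le k}$, for $1\le i\le k$, followed by $(c^l)_{0\le l\le k}$. Subtract from each column $c$ times the previous one, working from right to left. The last row becomes $(1,0,\dots,0)$, and we obtain
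$$\psi_\xi(c)=\frac{\tau(\xi^c)}{\tau(\xi)}\prod_{i=1}^k(c-p_i).\tag{5}$$

By definition of $\xi^c$, the polynomial $(z-c)\psi_{\xi^c}(z)$ is cancelled by all the $\phi_i$. The same holds with $c'$ in place of $c$. The difference of these two polynomials has degree at most $k$, so that
$$(z-c)\psi_{\xi^c}(z)-(z-c')\psi_{\xi^{c'}}(z)=\big(\omega(\xi^c)-\omega(\xi^{c'})+c'-c\big)\,\psi_\xi(z).$$
Set $z=c'$ and apply (5) to both sides. ∎

### 3.2. Choice of the parameters

Let $y=t+O(t^2)$ be an algebraic power series with rational coefficients, and let $\mathbb F=\mathbb C((t^{1/k}))$. The equation $yW(x)=1$ reads $x^k=y(1+x^\delta+\dots+x^{2k})$. It has $k$ distinct roots
$$x_i=\zeta^it^{1/k}(1+o(1))\in\mathbb F,\qquad \zeta=e^{2\pi \mathrm i/k},$$
and its other roots are the $1/x_i$. Each of them satisfies $y(1-x^{k+\ell})=x^k-x^\ell$.

Put $\lambda=1-y$ and $\mu=1+y$. The last equation says exactly that the two expressions
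$$p_i:=\mu\,\frac{x_i^k-1}{x_i^k+1}=\lambda\,\frac{x_i^\ell-1}{x_i^\ell+1}\tag{6}$$
agree. Equivalently,
$$\frac{\mu+p_i}{\mu-p_i}=x_i^k,\qquad \frac{\lambda+p_i}{\lambda-p_i}=x_i^\ell.\tag{7}$$
Since $k$ and $\ell$ are coprime, $p_i$ determines $x_i$. Hence the $p_i$ are distinct, and $\tau(0)\ne0$. Moreover $p_i=-1+o(1)$, so $p_i+p_l\neq0$ for all $i,l$.

Let $\alpha_1,\dots,\alpha_k$ be indeterminates. For $j\in\mathbb Z$, put $\xi(j)=(\alpha_ix_i^j)_{i}$, $\tau_j=\tau(\xi(j))$ and $\omega_j=\omega(\xi(j))$. Each $\tau_j$ is a non-zero polynomial in the $\alpha_i$. Define
$$R_j=\frac{\tau_j\,\tau_{j+k+\ell}}{\tau_{j+k}\,\tau_{j+\ell}},\qquad Q_j=\frac{\tau_j\,\tau_{j+\ell+\delta}}{\tau_{j+\delta}\,\tau_{j+\ell}}.$$

**Proposition 4.** *For all $j\in\mathbb Z$,*
$$\frac1{R_j}=1+dy-y\sum_{s\in S}R_{j+s},\tag{8}$$
$$Q_j=1-y+y\,\frac{\tau_{j-k}\,\tau_{j+2\ell}}{\tau_{j+\delta}\,\tau_{j+\ell}}=1-y+y\prod_{s\in S}Q_{j+s}.\tag{9}$$

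**Proof.** By (7), $\xi(j)^{\pm\mu}=\xi(j\pm k)$ and $\xi(j)^{\pm\lambda}=\xi(j\pm\ell)$. Apply (4) with $(c,c')=(\lambda,\mu)$ at $\xi(j)$, and then with $(c,c')=(\lambda,-\mu)$ at $\xi(j+k)$. This gives
$$\omega_{j+k+\delta}-\omega_{j+k}+2y=2yR_j,\qquad \omega_{j+k+\ell}-\omega_j-2=-\frac2{R_j}.$$
Replace $j$ by $j+s$ in the first identity and sum over $s\in S$. The sum telescopes:
$$\omega_{j+k+\ell}-\omega_j+2dy=2y\sum_sR_{j+s}.$$
Comparing with the second identity gives (8).

Next, add the three instances of (4) at $\xi(j+\delta)$ with $(c,c')=(\lambda,\mu)$, $(\mu,-\lambda)$ and $(-\lambda,\lambda)$. The left-hand sides cancel. After clearing denominators we get
$$2y\,\tau_{j+2\ell}\,\tau_{j-k}-2\,\tau_j\,\tau_{j+\ell+\delta}+2(1-y)\,\tau_{j+\delta}\,\tau_{j+\ell}=0 .$$
This is the first equality in (9). The second holds because the product telescopes. ∎

We now choose $y$ according to the family.

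- *Plane trees.* Let $T=1+dtT^2$ and $y=tT^2$, so that $T=1+dy$. By (8), $X_j=TR_j$ satisfies (3).
- *$d$-ary trees.* Let $B=1+tB^d$ and $y=tB^{d-1}$, so that $B=1/(1-y)$. By (9), $BQ_j=1+t\prod_s(BQ_{j+s})$. Hence $X_j=(BQ_j-1)/t$ satisfies (3).

## 4. The algebraicity theorem

**Theorem 5.** *Let $S$ be an arithmetic progression centred at $0$, with $d\ge2$ terms. Then plane trees with increments in $S$ form an algebraic family, and so do naturally embedded $d$-ary trees.*

**Proof.** By Lemma 2, it suffices to show that each $H_j$ is algebraic. Let $(X_j)$ be the solution just constructed. Let $X_\infty$ be its value at $\alpha=0$, which does not depend on $j$.

Put $\alpha_i=t^K\beta_i$ and $\mathcal O=\mathbb C[\beta_1,\dots,\beta_k][[t^{1/k}]]$. The polynomial $\tau(\xi)$ is fixed, and $x_i^j$ has valuation at least $-1$ for $j\ge-k$. So for $K$ large, $\tau_j/\tau(0)\in1+t\,\mathcal O$ for all $j\ge-k$. Then $X_j\in\mathcal O$ for $j\ge-k$, and Lemma 1 gives
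$$X_j=H_j(t;X_{-1},\dots,X_{-k}).\tag{10}$$

We claim that the substitution $v_i\mapsto X_{-i}$ is injective on $\mathbb R[v][[t]]$. By Vandermonde's formula,
$$\frac{\tau(\xi)}{\tau(0)}=1-\sum_i\kappa_i\xi_i+\cdots,\qquad \kappa_i=\prod_{l\ne i}\frac{p_l+p_i}{p_l-p_i}\neq0 .$$
Hence the parts of $R_j$ and $Q_j$ that are linear in $\alpha$ are, respectively,
$$-\sum_i\kappa_i(1-x_i^k)(1-x_i^\ell)\,x_i^j\alpha_i\qquad\text{and}\qquad-\sum_i\kappa_i(1-x_i^\delta)(1-x_i^\ell)\,x_i^j\alpha_i .$$
The $x_i$ are distinct, so the $k$ series $z_i=X_{-i}-X_\infty\in\mathbb F[[\beta]]$ have no constant term and have independent linear parts. Thus $\beta\mapsto z$ is an invertible formal change of variables over $\mathbb F$. A non-zero element of $\mathbb R[v][[t]]$, expanded at $v=(X_\infty,\dots,X_\infty)$, is a non-zero element of $\mathbb F[[z]]$. It remains non-zero after the change of variables, which proves the claim.

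Finally, the $k+1$ elements $X_j,X_{-1},\dots,X_{-k}$ are rational functions of $\beta_1,\dots,\beta_k$, with coefficients algebraic over $\mathbb Q(t)$. They therefore satisfy a non-trivial polynomial relation over $\mathbb Q[t]$. By (10) and the claim, so do $H_j,v_1,\dots,v_k$. ∎

## 5. Trees with non-negative labels

In this section $S=\{-k,\dots,k\}$ and $d=2k+1$. We consider trees with non-negative labels and root label $j\ge0$. Let $T_j$ count such plane trees by edges. Let $B_j$ count such $d$-ary trees by vertices, the empty tree included. The series $T$, $B$ and the two values of $y$ are those of Section 3.2. With $x_1,\dots,x_k$ as before, put
$$\nu_i=x_i\,\frac{1-x_i^k}{1-x_i^{k+1}},\qquad D_j=\det\Big(\nu_i^{\,k-l}\,\big(1-x_i^{\,j+l}\big)\Big)_{1\le i,l\le k}.$$

**Theorem 6.** *For $j\ge0$, with $y=tT^2$ in the first formula and $y=tB^{d-1}$ in the second,*
$$T_j=T\,\frac{D_j\,D_{j+2k+1}}{D_{j+k}\,D_{j+k+1}},\qquad B_j=B\,\frac{D_{j+k}\,D_{j+2k+2}}{D_{j+k+1}\,D_{j+2k+1}}.$$
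*Moreover, $T_j\in\mathbb Q(T)$ and $B_j\in\mathbb Q(B)$.*

**Proof.** Since $\lambda\ne\mu$, the polynomials $g_l(z)=(\lambda+z)^{k-l}(\mu+z)^{l-1}$, for $1\le l\le k$, form a basis of the polynomials of degree less than $k$. By (6) and (7),
$$g_l(p_i)=(\mu+p_i)^{k-1}\nu_i^{\,k-l},\qquad g_l(-p_i)=x_i^{\,l-k^2}g_l(p_i).$$
Specialize $\alpha_i=x_i^{k^2}$ and compute $\tau_j$ in this basis. We find that $\tau_j$ equals $D_j$, up to a non-zero factor independent of $j$.

For $-k\le j\le-1$, the column $l=-j$ vanishes, so $D_j=0$. For $j\ge0$, divide column $l$ by $t^{(k-l)/k}$. The entries become $\zeta^{i(k-l)}+o(1)$, and their limits form an invertible matrix. Hence the $D_j$ with $j\ge0$ are non-zero and have the same leading term.

It follows that $R_j$ is well defined for $j\ge-k$. It vanishes for $j<0$ and equals $1+o(1)$ for $j\ge0$. Identity (8) survives the specialization for $j\ge0$, and Lemma 1 gives $T_j=TR_j$.

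Similarly, $Q_j=1+o(1)$ for $j\ge0$, and the first equality in (9) shows that
$$Q_0=\dots=Q_{k-1}=1-y.\tag{11}$$
So $(BQ_{j+k}-1)/t$ vanishes for $-k\le j\le -1$. For $j\ge0$ it equals $\prod_s(BQ_{j+k+s})$, which lies in $\mathbb C[[t^{1/k}]]$. Lemma 1 gives $B_j=BQ_{j+k}$.

For the last statement, note that the Galois group of $yW(x)=1$ over $\mathbb Q(y)$ permutes the pairs $\{x_i,1/x_i\}$. Permuting the $x_i$ multiplies all the $D_j$ by the same sign. Replacing $x_i$ by $1/x_i$ changes $\nu_i$ into $\nu_i/x_i$, and multiplies $D_j$ by $-x_i^{-j-k}$. Both quotients are thus invariant, and lie in $\mathbb Q(y)$. This field is $\mathbb Q(T)$ in the first case and $\mathbb Q(B)$ in the second. ∎

For $k=1$ we have $D_j=1-x^{j+1}$, and we recover (1) and Kuba's formula [11].

**Corollary 7.** *We have $T_0=T(1-tT^2)^k$ and $B_0=B-k(B-1)^2$. Hence, for $n\geq1$,*
$$[t^n]T_0=\sum_{i=0}^k(-1)^i\binom ki\frac{2i+1}{2n+1}\binom{2n+1}{n-i}d^{\,n-i},\qquad [t^n]B_0=\frac{k+1}{n(kn+1)}\binom{dn}{n-1}.$$

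**Proof.** By telescoping, $R_0=Q_0\cdots Q_{k-1}$. Identity (11) holds for either choice of $y$, so $R_0=(1-y)^k$.

For $B_0$ we use a conserved quantity, as in [4]. Put $U_j=B_j-1$, with $U_j=0$ for $j<0$, and $V_j=U_jU_{j+k+1}$. For $j\ge0$ we have $U_j=t\prod_s(1+U_{j+s})$, so
$$U_{j+1}(1+U_{j-k})=U_j(1+U_{j+k+1}).$$
That is, $U_{j+1}-U_j=V_j-V_{j-k}$. Hence $U_j-V_{j-1}-\dots-V_{j-k}$ does not depend on $j\ge0$. It equals $U_0$ at $j=0$, and tends coefficientwise to $(B-1)-k(B-1)^2$ as $j\to\infty$.

The coefficients follow by Lagrange inversion. ∎

For $k=2$, the two series begin
$$T_0=1+3t+21t^2+200t^3+2250t^4+\cdots,\qquad B_0=1+t+3t^2+15t^3+95t^4+\cdots .$$
For $k=1$, the second formula counts left ternary trees, and non-separable planar maps [7].

## 6. Families that are not algebraic

We now consider plane trees with an arbitrary set $S$ and arbitrary positive weights. Recurrence (3) reads
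$$\frac1{X_j}=1-t\sum_{s=-a}^bw_sX_{j+s},\tag{12}$$
where $w_s=0$ for $s\notin S$.

### 6.1. A divisibility condition

**Theorem 8.** *If the family is algebraic, then $x^aW(x)$ divides $1-x^mr(x)$ for some $m\ge1$ and some real polynomial $r$ of degree less than $b$.*

**Proof.** By Lemma 2, $H_0$ is algebraic. Let $\gamma_1,\dots,\gamma_a$ be indeterminates. By a *solution* we mean a sequence $(X_j)_{j\ge-a}$ in $\mathbb R(\gamma)((t))$ that satisfies (12) for $j\ge0$ and lies in $\mathbb R(\gamma)[[t]]$ for $j$ large. We first show that only finitely many solutions have the boundary values $X_{-i}=\gamma_i/t$. We then construct infinitely many, assuming that the conclusion fails.

**1. Finiteness.** Let $\sigma$ be the substitution $(v_1,\dots,v_a)\mapsto(H_0,v_1,\dots,v_{a-1})$. By Lemma 1, $\sigma H_j=H_{j+1}$. Since $\partial H_0/\partial v_a=tw_{-a}+O(t^2)$ is non-zero, $H_0$ is transcendental over $\mathbb R(t,v_1,\dots,v_{a-1})$. So $\sigma$ is injective on $\mathbb R[t,v]$, and by induction all the $H_j$ are algebraic. A non-zero algebraic series divides a non-zero element of $\mathbb R[t,v]$, so $\sigma$ is also injective on algebraic series. Thus the sequences $(H_j)_{j\ge-a}$ and $(H_{j+1})_{j\ge-a}$ satisfy the same polynomial relations over $\mathbb R[t]$.

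Call a solution *admissible* if it satisfies all these relations. By Lemma 1, a solution lying entirely in $\mathbb R(\gamma)[[t]]$ is admissible.

Suppose that the shifted solution $(X_{j+1})_{j\geq-a}$ is admissible, and take any relation satisfied by $(H_j)$. Eliminate the term of index $-a$ using (12) at $j=0$, and clear the denominator, which is a power of $t$ times a power of the term of index $0$. The resulting relation involves only indices larger than $-a$, so $(X_j)$ satisfies it. Since $X_0\neq0$, it also satisfies the original relation.

By induction, every solution is admissible. If $X_{-i}=\gamma_i/t$, each of $X_0,\dots,X_{b-1}$ is therefore a root of a fixed non-zero polynomial. These values determine the others through (12), so there are finitely many such solutions.

**2. A linear problem.** For $N\ge a$, consider the system
$$\sum_sw_sc_{j+s}=1\quad(0\le j<N),\qquad c_{-i}=\gamma_i\quad(1\le i\le a),\qquad c_j=0\quad(j\ge N).\tag{13}$$
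Let $E=\mathbb R[x,1/x]/(W)$, a space of dimension $a+b$. The sequences satisfying $\sum_sw_sc_{j+s}=0$ for all $j\in\mathbb Z$ are the sequences $j\mapsto f(x^j)$, where $f$ is a linear form on $E$. So (13) is non-singular if and only if
$$\Delta_N=x^{-a}\wedge\dots\wedge x^{-1}\wedge x^N\wedge\dots\wedge x^{N+b-1}\in{\textstyle\bigwedge^{a+b}}E$$
is non-zero. Multiplication by $x$ induces an invertible map on $\bigwedge^bE$. By the Cayley–Hamilton theorem, $\Delta_N$ then satisfies a linear recurrence that can be run backwards. Since $\Delta_0\neq0$, we have $\Delta_N\ne0$ for infinitely many $N$. Fix such an $N\geq a$.

Solving (13) backwards expresses each $c_j$ with $j<N$, including the $\gamma_i$, as an affine function of $c_{N-a},\dots,c_{N-1}$. These $a$ elements are therefore algebraically independent.

Suppose that $c_{N-m}=0$ for some $1\le m\le N$. Then the linear part of the corresponding affine function vanishes. So every linear form on $E$ that cancels $1,x,\dots,x^{b-1}$ also cancels $x^{-m}$. Hence $x^{-m}=r(x)$ in $E$, with $\deg r<b$, which is the conclusion of the theorem.

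Assume from now on that the conclusion fails, so that $c_0,\dots,c_{N-1}$ are non-zero. For $j\ge N$, the element $e_j=1-\sum_sw_sc_{j+s}$ is also non-zero, being an affine function of $c_{N-a},\dots,c_{N-1}$ with constant term $1$.

**3. Lifting.** Write $X_j=C_j/t$ for $j<N$, with $C_{-i}=\gamma_i$. Then (12) becomes
$$\sum_{j+s<N}w_sC_{j+s}=1-\frac t{C_j}-t\sum_{j+s\ge N}w_sX_{j+s}\qquad(0\le j<N),$$
$$\frac1{X_j}=1-\sum_{j+s<N}w_sC_{j+s}-t\sum_{j+s\ge N}w_sX_{j+s}\qquad(j\ge N).$$
Modulo $t$, this system is solved by $C_j=c_j$ and $X_j=1/e_j$. The higher coefficients are found by induction on $n$. The first group of equations determines the coefficient of $t^n$ in the $C_j$, because (13) is non-singular. The second group then determines it in the $X_j$, for $j\ge N$.

We obtain a solution with $X_{-i}=\gamma_i/t$, in which $X_j$ has valuation $-1$ for $j<N$ and valuation $0$ for $j\ge N$. Different values of $N$ give different solutions, contradicting Step 1. ∎

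**Corollary 9.** *If $W(x)=W(1/x)$ and the family is algebraic, then all roots of $W$ are simple, and are roots of unity. In particular, among the $2^k$ symmetric sets $S$ with largest element $k$, at most $e^{O(\sqrt k)}$ give an algebraic family of unweighted plane trees.*

**Proof.** Here $a=b=k$. Modulo $W$ we have $x^mr(x)\equiv1$, and by symmetry $x^{-m}r(1/x)\equiv1$. So $x^kW(x)$, of degree $2k$, divides $x^{k-1}(r(x)r(1/x)-1)$, of degree at most $2k-2$. Hence $r(x)r(1/x)=1$, and $r=\pm x^i$ for some $i\ge0$. Thus $x^kW(x)$ divides $1-x^{2(m+i)}$.

The number of products of cyclotomic polynomials of degree $n$ is $e^{O(\sqrt n)}$ [5], which gives the last statement. ∎

For example, $S=\{\pm1,\pm2\}$ is not algebraic, since $x^2W(x)=(1+x)^2(1-x+x^2)$. Adding the increment $0$ makes it algebraic, by Theorem 5.

### 6.2. When the smallest increment is $-1$

**Theorem 10.** *If $\min S=-1$, the family is algebraic if and only if $W$ is proportional to $x^{-1}+x$ or to $x^{-1}+1+x$.*

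**Proof.** These two cases are covered by Theorem 5, after rescaling $t$. Conversely, assume that the family is algebraic. As in the previous proof, all the $H_j(t;v)$ are algebraic, and $v=v_1$ is now a single variable.

**1. A rational parametrization.** Let $T=1+tW(1)T^2$ be the constant power series solution of (12), so that $H_j(t;T)=T$. Let $x=\partial_vH_0(t;T)=tw_{-1}+O(t^2)$. This series is transcendental over $\mathbb C$. Differentiating (12) at $v=T$ gives $tT^2W(x)=1$.

Let $\mathbb K$ be the algebraic closure of $\mathbb R(t)$ in the field of Puiseux series, and expand the $H_j$ in powers of $v-T$. By (12), the field $\mathbb K(v,H_0,\dots,H_{b-1})$ contains all the $H_j$, and $\sigma$ is an automorphism of it. It is the function field of a curve, and $\sigma$ fixes the place defined by our expansions, with multiplier $x$.

On a curve of positive genus, an automorphism fixing a point has finite order. So the curve is rational, and $\sigma$ is $z\mapsto xz$ in a coordinate $z$ that vanishes at this place. Writing $v=\varphi(z)$, we obtain a non-constant $\varphi\in\mathbb K(z)$ such that $\varphi(0)=T$ and
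$$\frac1{\varphi(z)}=1-t\sum_sw_s\,\varphi(x^sz).\tag{14}$$

**2. Behaviour at infinity.** By (14), $\varphi$ does not vanish at $\infty$. A pole of order $m$ there would force $W(x^m)=0$, which is impossible. So $\varphi=\tilde T+cz^{-m}+\cdots$, with $\tilde Tc\neq0$ and $m\ge1$. Then (14) gives
$$\tilde T=1+tW(1)\tilde T^2,\qquad t\tilde T^2W(x^{-m})=1 .$$
If $\tilde T\ne T$, then $tT\tilde T\,W(1)=1$, so $W(x)W(x^{-m})=W(1)^2$. This is impossible, as $x$ is transcendental and $W$ is not a monomial.

Hence $\tilde T=T$ and $W(x^{-m})=W(x)$. Comparing extreme terms gives $m=b=1$ and $w_1=w_{-1}$. After rescaling $t$, we have $W(x)=x^{-1}+w+x$ with $w\ge0$.

**3. Zeros and poles.** The poles of $\varphi$ split into maximal *runs* $z_0,xz_0,\dots,x^{n-1}z_0$. For such a run, let $\pi_j$ be the polar part of $\varphi(x^jz)$ at $z=z_0$. Then $\pi_{-1}=\pi_n=0$, and (14) gives
$$\pi_{j-1}+w\pi_j+\pi_{j+1}=0\qquad(0\le j<n).$$
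So all poles in a run have the same order, which we call the order of the run. Moreover, $n=1$ forces $w=0$, and $n=2$ forces $w=1$.

Suppose that $w\notin\{0,1\}$, and let $M\geq1$ be the sum of the orders of the runs. Then $\varphi$ has at least $3M$ poles, counted with multiplicity. On the other hand, if $\varphi$ has a zero of order $e$ at $z_1$, then by (14) it has a pole of order at least $e$ at $xz_1$ or at $z_1/x$. This pole is an end of a run, so $\varphi$ has at most $2M$ zeros. This is a contradiction, since a rational function has as many zeros as poles. ∎

## 7. Concluding remarks and questions

The classification of plane trees is not complete. For symmetric sets, the cases left open are those where $x^kW(x)$ is a product of distinct cyclotomic polynomials but $S$ is not a progression, such as $S=\{\pm3,\pm5\}$. We expect that none of them is algebraic.

Theorems 8 and 10 concern series that record the numbers of vertices at finitely many labels. They do not decide whether the one-variable series of trees with non-negative labels is transcendental, for instance when $S=\{\pm1,\pm2\}$.

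Finally, for $k=1$ the trees of Section 5 encode planar maps. In that setting, continued fractions explain formulas such as (1) [2]. Is there a family of maps that plays the same role for the determinants $D_j$ when $k\ge2$?
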